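\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cb}[1]{\|#1\|_{\mathrm{cb}}}

\title[Weak amenability of graph products]{A short proof that weak amenability with constant one passes to graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reckwerdt proved that a graph product of weakly amenable discrete groups with Cowling--Haagerup constant $1$ is again weakly amenable with constant $1$, extending the theorem of Ricard and Xu on free products.
We give a short proof of this result which does not assume the free product case.
A telescoping sum bounds the multiplicative extension of a completely bounded function to a free product, on words of all lengths at once, and this bound transfers to a graph product one vertex at a time.
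Neither cube complexes nor Khintchine inequalities are needed.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group is amenable exactly when the constant function $1$ is a pointwise limit of finitely supported positive definite functions.
Weak amenability, which grew out of the work of Haagerup, De Canni\`ere and Cowling \cite{Haa,DH,CH}, replaces positive definiteness by a uniform bound on the completely bounded norm.
The best possible bound is the Cowling--Haagerup constant $\Lambda(G)$.
It equals $1$ for amenable groups, but also for free groups, and it is natural to ask which constructions preserve this value.

Bo\.zejko and Picardello \cite{BP} proved that $\Lambda=1$ for free products of amenable groups, and Ricard and Xu \cite{RX} that $\Lambda=1$ for free products of arbitrary groups with $\Lambda=1$.
Reckwerdt \cite{Rec} extended this to the graph products of Green \cite{Gre}.
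He builds a CAT(0) cube complex from a wall space, applies a theorem of Mizuta \cite{Miz} to bound the characteristic function of the words of length $d$, and for each $d$ constructs a kernel from an infinite tensor product.
Borst \cite{Bor} later gave a second proof, valid for a class of C$^*$-algebras, which rests on Khintchine inequalities as in \cite{RX}.
Recently Das and Ghosh \cite{DG} adapted Reckwerdt's method to the weak Haagerup property.
The proofs in \cite{RX,Rec,Bor} have a common plan: bound the projections onto words of length $d$ polynomially in $d$, construct an auxiliary completely positive map, and compare the desired multiplier with this map separately for each $d$.

Here we estimate the same multipliers directly, without any of these three steps, and obtain a short proof of Reckwerdt's theorem.

\begin{theorem*}
If $G$ is a graph product, over a finite graph, of discrete groups $G_v$ with $\Lambda(G_v)=1$, then $G$ is weakly amenable and $\Lambda(G)=1$.
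\end{theorem*}

The only results we quote are the normal form in a free product and the standard description of completely bounded functions, but several of the ideas come from earlier work.
For positive definite functions, the construction in Section~3 is in essence that of Bo\.zejko \cite{Boz}.
The observation that a multiplier whose norm and value at $e$ are close to $1$ factors through two nearly equal maps is central to \cite{RX} and \cite{Rec}.
The splitting of a graph product as a semidirect product is well known, and Antol\'in and Dreesen \cite[Section~5]{AD} used it at all vertices simultaneously to study $L_p$-compression.
Passing to finite support by means of a complex parameter is a familiar use of analytic families such as those of Pytlik and Szwarc \cite{PS} and Wysocza\'nski \cite{Wys}; see Valette \cite{Val} and Guentner and Higson \cite{GH}.
What we add is the estimate of Proposition~\ref{free}, and the observation that with this splitting it suffices for the whole theorem.

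Section~2 fixes notation.
Section~3 proves the estimate for free products.
In Section~4 we carry it over to graph products and deduce the theorem.

\section{Background}

\subsection{Completely bounded functions and weak amenability}

All groups are discrete, and inner products are linear in the first variable.
For $f\colon G\to\C$, let $\cb{f}\in[0,\infty]$ be the completely bounded norm of the multiplier $\lambda(g)\mapsto f(g)\lambda(g)$ of $C^*_r(G)$.
We use it only through the following classical description; see \cite{BF} and \cite[Appendix~D]{BO}.

\begin{proposition}\label{schur}
For $f\colon G\to\C$ and $c\ge0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\cb{f}\le c$.
\item[(b)] $\|[f(h^{-1}g)T_{g,h}]\|\le c\,\|[T_{g,h}]\|$ in operator norm, for every finite set $E\subset G$ and every complex matrix $[T_{g,h}]_{g,h\in E}$.
\item[(c)] There are a Hilbert space $\Hil$ and maps $\alpha,\beta\colon G\to\Hil$ such that $f(h^{-1}g)=\langle\alpha(g),\beta(h)\rangle$ and $\|\alpha(g)\|^2,\|\beta(h)\|^2\le c$ for all $g,h\in G$.
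\end{enumerate}
\end{proposition}

Put $f^*(g)=\overline{f(g^{-1})}$, and call $f$ \emph{hermitian} if $f=f^*$.
From (c) we have
\[
|f(g)|\le\cb{f},\qquad \cb{f^*}=\cb{f},\qquad \cb{f_1f_2}\le\cb{f_1}\cb{f_2},\qquad \cb{\delta_e}=1,
\]
where $\delta_e$ is the characteristic function of the identity.
By (b), the condition $\cb{f}\le c$ is preserved under pointwise limits.

The group $G$ is \emph{weakly amenable with $\Lambda(G)=1$} if for every finite $S\subset G$ and $\varepsilon>0$ there is a finitely supported $f$ with $\cb{f}\le1+\varepsilon$ and $|1-f|\le\varepsilon$ on $S$.
In that case $f$ can be chosen hermitian with $\cb{f}\le1$: apply the definition to $S\cup S^{-1}$ and $\varepsilon/2$, and replace $f$ by $(f+f^*)/(2+\varepsilon)$.

\subsection{Graph products and words}

Let $\Gamma$ be a finite simplicial graph with a group $G_v$ attached to each vertex $v$.
The \emph{graph product} $G(\Gamma)$ is obtained from the free product of the $G_v$ by making $G_v$ commute with $G_w$ whenever $v$ and $w$ are adjacent.
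A \emph{word} for $g\in G(\Gamma)$ is an expression $g=g_1\cdots g_n$ whose \emph{syllables} $g_j$ lie in vertex groups $G_{v_j}$.
The least possible $n$ is the \emph{length} $|g|$, and a word attaining it is a \emph{shortest word}.
The identity is represented by the empty word.

In a free product, with any number of factors, each element has a unique \emph{reduced word}, that is, a word whose syllables are nontrivial and whose consecutive syllables lie in different factors.
We will not need the corresponding normal form theorem for graph products.

\section{Extending multipliers to free products}

The model for this section is the telescoping identity
\[
r^{|m-n|}=r^mr^n+\sum_{j=1}^{\min(m,n)}(1-r^2)\,r^{m-j}r^{n-j}\qquad(m,n\ge0),
\]
which for $0<r<1$ displays the left side as an inner product of two vectors with geometrically decaying coordinates.
We write down a similar identity along the common initial segment of two words.

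Let $A$ be a group, $X$ a set, and $W=\ast_{x\in X}A_x$ the free product of copies of $A$ indexed by $X$.
Suppose that $\varphi\colon A\to\C$ satisfies
\begin{equation}\label{hyp}
\varphi(e)=1,\qquad \cb{\varphi}\le c,\qquad |\varphi(a)|\le\rho\ \text{ for } a\ne e,
\end{equation}
where $c\ge 1$ and $0\le\rho<1$.
We regard $\varphi$ as defined on each copy $A_x$, and for a reduced word $g=g_1\cdots g_n$ we put
\[
\Phi(g)=\varphi(g_1)\cdots\varphi(g_n).
\]
In particular $\Phi(e)=1$.

Choose $\alpha,\beta\colon A\to\Hil$ for $\varphi$ as in Proposition~\ref{schur}(c), and set
\[
\alpha_0(a)=\alpha(a)-\varphi(a)\alpha(e),\qquad \beta_0(a)=\beta(a)-\varphi^*(a)\beta(e).
\]
Expanding the inner product gives
\begin{equation}\label{centered}
\langle\alpha_0(a),\beta_0(b)\rangle=\varphi(b^{-1}a)-\varphi(b^{-1})\varphi(a).
\end{equation}
For a reduced word $g=g_1\cdots g_n$ with $g_j\in A_{x_j}$, write
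\[
g_{>j}=g_{j+1}\cdots g_n,\qquad t_j(g)=(g_1\cdots g_{j-1},\,x_j)\in W\times X.
\]
Define $\xi,\eta\colon W\to\C\oplus(\Hil\otimes\ell^2(W\times X))$ by
\begin{align*}
\xi(g)&=\Phi(g)\oplus\sum_{j=1}^n\Phi(g_{>j})\,\alpha_0(g_j)\otimes\delta_{t_j(g)},\\
\eta(g)&=\Phi^*(g)\oplus\sum_{j=1}^n\Phi^*(g_{>j})\,\beta_0(g_j)\otimes\delta_{t_j(g)}.
\end{align*}
The points $t_1(g),\dots,t_n(g)$ are distinct, so the terms of each sum are orthogonal.

\begin{lemma}\label{telescope}
For all $g,h\in W$ we have $\langle\xi(g),\eta(h)\rangle=\Phi(h^{-1}g)$.
\end{lemma}

\begin{proof}
Write $g$ and $h$ as reduced words.
The equality $t_i(g)=t_j(h)$ means that $i=j$, that the first $j-1$ syllables of $g$ and $h$ agree, and that $g_j$ and $h_j$ lie in the same factor.
Hence it holds precisely for $i=j\in\{1,\dots,p\}$, for some $p\ge0$.
Put $P_j=\Phi((h_{>j})^{-1})\Phi(g_{>j})$, so that $P_{j-1}=\varphi(h_j^{-1})\varphi(g_j)P_j$.
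By \eqref{centered},
\[
\langle\xi(g),\eta(h)\rangle=P_0+\sum_{j=1}^p\bigl(\varphi(h_j^{-1}g_j)P_j-P_{j-1}\bigr).
\]
If $p=0$, the concatenation of the words for $h^{-1}$ and $g$ is reduced, so $P_0=\Phi(h^{-1}g)$.
If $p\ge1$, then $g_j=h_j$ for $j<p$, and the right side telescopes to $\varphi(h_p^{-1}g_p)P_p$.
On the other hand,
\[
h^{-1}g=(h_{>p})^{-1}\,(h_p^{-1}g_p)\,g_{>p}.
\]
When $g_p\ne h_p$, this word is reduced.
When $g_p=h_p$, it becomes reduced on deleting the middle syllable, by the maximality of $p$.
Either way, $\Phi(h^{-1}g)=\varphi(h_p^{-1}g_p)P_p$.
\end{proof}

The lemma gives two bounds.
The first will be used to pass to finite support.
The second tends to $1$ as $c\to1$, and will give the constant.

\begin{proposition}\label{free}
If $\varphi$ satisfies \eqref{hyp}, then
\[
\cb{\Phi}\le1+\frac{4c}{1-\rho^2}.
\]
If in addition $\varphi$ is hermitian, then
\[
\cb{\Phi}\le1+\frac{4(c-1)}{1-\rho^2}.
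\]
\end{proposition}

\begin{proof}
For $g$ of length $n$, the coefficients $\Phi(g_{>j})$ and $\Phi^*(g_{>j})$ have modulus at most $\rho^{n-j}$.
Also $\|\alpha_0(a)\|^2,\|\beta_0(a)\|^2\le4c$.
By orthogonality, $\|\xi(g)\|^2$ and $\|\eta(g)\|^2$ are at most $1+4c/(1-\rho^2)$, and the first bound follows from Lemma~\ref{telescope}.

Now let $\varphi$, and hence $\Phi$, be hermitian.
Since $\langle\alpha(a),\beta(a)\rangle=1$, we have $\|\alpha(a)-\beta(a)\|^2\le2(c-1)$ for all $a\in A$.
Therefore the vector
\[
\alpha_0(a)-\beta_0(a)=\bigl(\alpha(a)-\beta(a)\bigr)-\varphi(a)\bigl(\alpha(e)-\beta(e)\bigr)
\]
has squared norm at most $8(c-1)$.
The scalar coefficients in $\xi(g)$ and $\eta(g)$ now coincide, and $\langle\xi(g),\eta(g)\rangle=\Phi(e)=1$, so
\[
\|\xi(g)\|^2+\|\eta(g)\|^2=2+\|\xi(g)-\eta(g)\|^2\le2+\frac{8(c-1)}{1-\rho^2}.
\]
Finally $\langle\eta(g),\xi(h)\rangle=\overline{\Phi(g^{-1}h)}=\Phi(h^{-1}g)$, and thus
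\[
2\,\Phi(h^{-1}g)=\langle\xi(g)\oplus\eta(g),\,\eta(h)\oplus\xi(h)\rangle.
\]
Proposition~\ref{schur} gives the second bound.
\end{proof}

\section{The main theorem}

Throughout this section $G=G(\Gamma)$, and $N$ is the number of vertices of $\Gamma$.
The function $\Phi$ above is invariant under permutations of the free factors.
This allows us to apply it to those syllables of an element of $G$ which come from one given vertex.

\begin{proposition}\label{graph}
Suppose that, for every vertex $v$, the function $\varphi_v\colon G_v\to\C$ satisfies \eqref{hyp}.
Then there is a function $F\colon G\to\C$ such that $F(g)=\varphi_{v_1}(g_1)\cdots\varphi_{v_n}(g_n)$ for every shortest word $g=g_1\cdots g_n$, and
\[
\cb{F}\le\Bigl(1+\frac{4c}{1-\rho^2}\Bigr)^N.
\]
If all the $\varphi_v$ are hermitian, the same bound holds with $c-1$ in place of $c$.
\end{proposition}

\begin{proof}
Fix a vertex $v$.
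Let $H\le G$ be generated by the $G_w$ with $w\ne v$, and let $L\le H$ be generated by the $G_w$ with $w$ adjacent to $v$.
Form $W$ and $\Phi$ as in Section~3 from $A=G_v$, $\varphi=\varphi_v$ and $X=H/L$, and write $a_x$ for the copy of $a\in G_v$ in $A_x$.
The group $H$ acts on $W$ by automorphisms, with $k\cdot a_x=a_{kx}$, and this action preserves $\Phi$.

There is a homomorphism $\theta\colon G\to W\rtimes H$ which sends $a\in G_v$ to $a_L$ and restricts to the inclusion $G_w\subset H$ for $w\ne v$.
Indeed, the commutation relations not involving $v$ hold in $H$, and those involving $v$ are respected because the subgroup $L$ fixes the point $L\in X$.
Write $\theta(g)=\pi(g)\sigma(g)$ with $\pi(g)\in W$ and $\sigma(g)\in H$, and put $F_v=\Phi\circ\pi$.
Since $\pi(h^{-1}g)=\sigma(h)^{-1}\cdot\bigl(\pi(h)^{-1}\pi(g)\bigr)$, we have
\[
F_v(h^{-1}g)=\Phi\bigl(\pi(h)^{-1}\pi(g)\bigr).
\]
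Composing the maps of Proposition~\ref{schur}(c) with $\pi$, we get $\cb{F_v}\le\cb{\Phi}$.

To evaluate $F_v(g)$, take any shortest word for $g$ and group it as
\[
g=k_0a_1k_1\cdots a_mk_m,
\]
where $a_1,\dots,a_m\ne e$ are the syllables from $G_v$ and each $k_i\in H$ is the product of a possibly empty string of other syllables.
Then
\[
\pi(g)=(a_1)_{x_1}\cdots(a_m)_{x_m},\qquad\text{where } x_i=k_0\cdots k_{i-1}L.
\]
For $0<i<m$ we have $k_i\notin L$, since otherwise the identity $a_ik_ia_{i+1}=(a_ia_{i+1})k_i$ would shorten the word.
Thus $x_i\ne x_{i+1}$, the displayed word for $\pi(g)$ is reduced, and $F_v(g)=\varphi_v(a_1)\cdots\varphi_v(a_m)$.

The function $F=\prod_vF_v$ therefore has the required values.
Both bounds follow from $\cb{F}\le\prod_v\cb{F_v}$ and Proposition~\ref{free}.
\end{proof}

\begin{theorem}\label{main}
If $\Lambda(G_v)=1$ for every vertex $v$, then $G$ is weakly amenable and $\Lambda(G)=1$.
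\end{theorem}

\begin{proof}
Let $S\subset G$ be finite and let $\varepsilon>0$.
Fix a shortest word for each element of $S$, and let $\ell$ bound the lengths of these words.
Choose first $r\in(0,1)$ and then $\mu>0$ so that
\[
\ell(1-r)+\ell\mu<\varepsilon\qquad\text{and}\qquad\Bigl(1+\frac{4\mu}{1-r^2}\Bigr)^N<1+\varepsilon.
\]
For each $v$ choose a finitely supported hermitian function $\psi_v$ on $G_v$, with $\cb{\psi_v}\le1$, which is within $\mu$ of $1$ at $e$ and at every syllable from $G_v$ of the fixed words.

For $z\in\C$ with $|z|<1$, the functions
\[
\varphi_{v,z}=z\psi_v+\bigl(1-z\psi_v(e)\bigr)\delta_e
\]
satisfy \eqref{hyp} with $c=3$ and $\rho=|z|$.
Proposition~\ref{graph} turns them into a function $F_z$ on $G$, given on shortest words by
\[
F_z(g_1\cdots g_n)=z^n\,\psi_{v_1}(g_1)\cdots\psi_{v_n}(g_n).
\]
Thus $F_z=\sum_{d\ge0}z^df_d$ pointwise, where $f_d$ does not depend on $z$ and is supported on elements of length $d$.
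Each $f_d$ has finite support, since $\Gamma$ and the supports of the $\psi_v$ are finite.

Take $z=r$.
As $\psi_v(e)$ is real and lies in $[1-\mu,1]$, the function $\varphi_{v,r}$ is hermitian and $\cb{\varphi_{v,r}}\le r+1-r\psi_v(e)\le1+\mu$.
The hermitian case of Proposition~\ref{graph} gives
\[
\cb{F_r}\le\Bigl(1+\frac{4\mu}{1-r^2}\Bigr)^N<1+\varepsilon.
\]
Moreover $|1-F_r|\le\ell(1-r)+\ell\mu<\varepsilon$ on $S$, because $|1-\prod u_i|\le\sum|1-u_i|$ whenever all $|u_i|\le1$.

It remains to truncate $F_r$.
Fix $s\in(r,1)$.
By the general case of Proposition~\ref{graph}, there is a constant $C$ such that $\cb{F_z}\le C$ whenever $|z|=s$.
For every $g\in G$,
\[
s^df_d(g)=\int_0^1e^{-2\pi idt}\,F_{se^{2\pi it}}(g)\,dt.
\]
So $s^df_d$ is a pointwise limit of Riemann sums of cb-norm at most $C$, and $\cb{f_d}\le Cs^{-d}$.
Consequently
\[
\Bigl\|F_r-\sum_{d=0}^Mr^df_d\Bigr\|_{\mathrm{cb}}\le C\sum_{d>M}(r/s)^d\longrightarrow0\qquad(M\to\infty).
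\]
For large $M\ge\ell$, the finitely supported function $\sum_{d=0}^Mr^df_d$ therefore has cb-norm less than $1+\varepsilon$, and it agrees with $F_r$ on $S$.
Hence $\Lambda(G)=1$.
\end{proof}

\begin{remark}
Suppose that the $\psi_v$ only vanish at infinity.
Then so does $F_r$, because $|F_r(g)|\ge t>0$ forces $r^{|g|}\ge t$ and $|\psi_{v_j}(g_j)|\ge t$ for every syllable of a shortest word for $g$.
The proof above, with the truncation omitted, thus also recovers the theorem of Das and Ghosh \cite{DG} that the weak Haagerup property with constant $1$ passes to graph products.
\end{remark}

\end{document}
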